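\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{fact}{Fact}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Galois Parametrizations of Conic Bundles]{Galois Unirational Parametrizations of Conic Bundles over the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to\P^2$ be a standard conic bundle over $\C$ whose discriminant is a very general curve of degree $\delta$. V. A. Iskovskikh conjectured that $X$ is not unirational when $\delta$ is large. For $\delta\geq18$, J. Diller, L. Ji and E. Riedl showed that $X$ has no rational multisection of degree two, and they left open whether $X$ has a unirational parametrization of degree two. We show that it has none. We also prove Iskovskikh's conjecture for Galois parametrizations of arbitrary degree: if $\delta\geq60$, then $X$ is not birational to the quotient of a rational threefold by any finite group. The conjecture for non-Galois parametrizations remains open.
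\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $X\to\P^2$ be a standard conic bundle over $\C$ whose discriminant $\Delta$ is a smooth curve of degree $\delta$. The threefold $X$ is rationally connected. By a criterion of Enriques, it is unirational if and only if it has a rational multisection, i.e. it acquires a rational section after a generically finite base change $S\to\P^2$ with $S$ a rational surface. Such a multisection exists for $\delta\leq8$ \cite{KM}. V. A. Iskovskikh conjectured that $X$ is not unirational if $\delta$ is large and $\Delta$ is sufficiently general (see \cite[\S1]{DJR}). This would give a rationally connected complex variety which is not unirational.

J. Koll\'ar excluded double sections whose branch curve has small degree \cite{Ko}. Recently J. Diller, L. Ji and E. Riedl proved that there is no rational multisection of degree two if $\Delta$ is very general and $\delta\geq18$ \cite[Theorem 1.1]{DJR}. This does not rule out a dominant map $\P^3\dashrightarrow X$ of degree two, because the Enriques criterion does not preserve degrees \cite[Remark 2.3]{DJR}. They record the existence of such a map as an open question \cite[\S1]{DJR}. We answer it in their whole range.

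\begin{thm}\label{A} (See \ref{two}). If $\Delta$ is very general and $\delta\geq18$, then there is no dominant rational map $\P^3\dashrightarrow X$ of degree two. More generally, $X$ is not birational to the quotient of a rational threefold by a finite nilpotent group.
\end{thm}

A parametrization of degree two is Galois, so the next case of the conjecture is that of all Galois parametrizations. For certain Fano varieties and Mori fibre spaces, A. V. Pukhlikov excluded those with abelian group (see \cite{Pu} and its sequels cited in \cite[\S1]{DJR}). For conic bundles we need no condition on the group or on its order.

\begin{thm}\label{B} (See \ref{main}). If $\Delta$ is very general and $\delta\geq60$, then $X$ is not birational to the quotient of a rational threefold by any finite group.
\end{thm}

Both theorems rest on a form of the Enriques criterion which keeps track of the group. It holds for \textit{every} smooth $\Delta$.

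\begin{thm}\label{C} (See \ref{enriques}). Suppose $\delta\geq18$. If $X$ has a Galois unirational parametrization with group $G$, then it has a Galois rational multisection whose group is a quotient of $G$.
\end{thm}

To prove Theorem \ref{C} we look at the fibres over $\P^2$ of a Galois cover $Y$ of $X$. If they have positive genus, we build a pluricanonical form on $Y$ from the branch points on the generic conic. The construction is an explicit version of the positivity of the moduli part for families of pointed rational curves \cite{Ka}. Because the two components of a singular conic are conjugate, it gains a zero along $\Delta$. If the fibres have genus zero, we apply Sarkisov's rigidity theorem.

Theorem \ref{A} then follows from a transversality result of \cite{DJR}. For Theorem \ref{B} we degenerate $\Delta$ to a curve containing a cubic with high multiplicity. A ruled Galois multisection can branch at no more than three of the scales in this degeneration. We deduce that its group has a large elementary abelian subquotient, and this is impossible in the plane Cremona group.

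We do not prove Iskovskikh's conjecture in full, since both steps use the Galois hypothesis. We do not claim that the bounds $18$ and $60$ are optimal.

\section*{Notations and Conventions}

\begin{enumerate}[(i)]
\item Throughout, $X\to\P^2$ is a standard conic bundle with smooth discriminant $\Delta$ of degree $\delta>0$. Its fibres are reduced. The components of the singular fibres form an \'etale double cover of $\Delta$, with non-zero class $\eta\in H^1(\Delta,\F_2)$. See \cite[\S3]{Pr}.
\item We write $L$ for the function field of $\P^2$, $X_L$ for the generic conic and $\alpha\in\Br(L)[2]$ for its class. It is the unique class with residue $\eta$ along $\Delta$ and no other residue on $\P^2$ \cite[\S3]{AM}. As $\alpha\neq0$, every closed point of $X_L$ has even degree.
\item A \textit{Galois unirational parametrization} is a finite Galois extension $N/\C(X)$ with $N$ purely transcendental over $\C$. A \textit{Galois multisection} is a finite Galois extension $L'/L$ with $\alpha_{L'}=0$. It is \textit{rational} (resp. \textit{ruled}) if $L'$ is the function field of a rational (resp. ruled) surface.
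\item A \textit{divisorial valuation} of a function field is a positive rational multiple of $\ord_D$, where $D$ is a prime divisor on a smooth model. Its extensions to finite extension fields are divisorial. Its restriction to a subfield containing $\C$ is divisorial or trivial.
\item By Castelnuovo's theorem, a surface dominated by a rational variety is rational. We use this without comment.
\end{enumerate}

\section{The Enriques Criterion for Galois Parametrizations}

\subsection{The Logarithmic Order}

Let $N$ be a function field of dimension $d$ over $\C$, let $v=c\cdot\ord_D$ be a divisorial valuation and let $\xi$ be a rational $m$-canonical form. Put
$$A_v(\xi):=c\,(\ord_D(\xi)+m).$$
This is the weight of $\xi$, as in \cite{MN}. The form is regular along $D$ if and only if $A_{\ord_D}(\xi)\geq m$.

\begin{lem}\label{log}
\begin{enumerate}[{\rm(i)}]
\item $A_v$ is additive on products of forms, and $A_v(f\xi)=v(f)+A_v(\xi)$. Moreover $A_v(\dlog f_1\wedge\dots\wedge\dlog f_d)\geq0$ for all $f_i\in N^*$. Equality holds if $f_1$ is a uniformizer and $f_2,\dots,f_d$ are units with algebraically independent residues.
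\item $A_v(\xi)$ is unchanged if we pass to a finite extension of $N$ and extend $v$.
\item Let $\beta\in H^0(\P^2,mK_{\P^2}+\Delta)$ with $m\geq1$. Then $A_{\ord_\Delta}(\beta)\geq m-1$, and $A_{\ord_D}(\beta)\geq m$ for every other prime divisor $D$ on a smooth model of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $A_{\ord_D}$ is the order of vanishing as a section of $m(K+D)$. Part (ii) follows from (i), since a logarithmic generator stays one under a finite extension in characteristic zero. For (iii), blow up a point. The form $\beta$ has order at least $m-1\geq0$ along the exceptional curve, and its polar divisor is still contained in the smooth strict transform of $\Delta$. Every $D$ is reached by repeating this.
\end{proof}

\subsection{Fibres of Positive Genus}

Let $N/\C(X)$ be a finite Galois extension with group $G$, and let $L'$ be the algebraic closure of $L$ in $N$. Then $L'$ is stable under $G$ and $(L')^G=L$. So $L'/L$ is Galois, and its group is a quotient of $G$. Let $C$ be the smooth projective curve over $L'$ with function field $N$.

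\begin{prop}\label{form}
If $\delta\geq18$ and $C$ has positive genus, then a smooth projective model $Y$ of $N$ carries a non-zero pluricanonical form.
\end{prop}

\begin{proof}
The branch locus of $C\to X_L$ is defined over $L$, so it has even degree. It has at least three geometric points, since $C$ has positive genus. Call them $z_1,\dots,z_{2k}$, where $k\geq2$, and put $b:=2k(2k-1)$. For $i\neq j$ choose a function $f_{ij}$ on $X_{\bar L}$ with divisor $z_i-z_j$. The product of relative differentials
$$\Theta:=\prod_{i\neq j}\dlog f_{ij},$$
taken over ordered pairs, is independent of the choices and Galois invariant. It is therefore a non-zero rational section of $\omega_{X_L/L}^{\otimes b}$. Its only poles are the $z_i$, and they have order $2(2k-1)\leq b/2$. As the cover is Galois, every point of $C$ above a branch point has ramification index $e\geq2$. There $\Theta$ has order at least $b(e-1)-eb/2\geq0$. Hence $\Theta$ is regular on $C$.

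Since $\delta\geq18$ there is a non-zero $\beta\in H^0(\P^2,6K_{\P^2}+\Delta)$. Consider the rational $6b$-canonical form
$$\Xi:=\Theta^6\otimes\beta^b$$
on $Y$. Let $v$ be the order of vanishing along a prime divisor of $Y$. We must show that $A_v(\Xi)\geq6b$. If $v$ is trivial on $L$, this is the regularity of $\Theta$ on $C$.

Otherwise $v|_L=e\cdot\ord_D$ for an integer $e\geq1$. Extend $v$ to a finite extension of $N$ over which all the functions below are defined. Choose in $L$ a uniformizer $u_1$ at $D$ and a unit $u_2$ with transcendental residue. Then $\beta=h\,(\dlog u_1\wedge\dlog u_2)^6$ with $\ord_D(h)=A_{\ord_D}(\beta)$. By \ref{log},
\begin{equation}\label{sum}
A_v(\Xi)=be\,A_{\ord_D}(\beta)+6\sum_{i\neq j}\epsilon_{ij},\qquad
\epsilon_{ij}:=A_v(\dlog f_{ij}\wedge\dlog u_1\wedge\dlog u_2)\geq0.
\end{equation}
The first term is at least $6b$ unless $D=\Delta$ and $e=1$. Assume that we are in this remaining case. The first term is then at least $5b$.

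The conic $X_L$ has an equation $x_0^2-ax_1^2=\varpi x_2^2$, where $\varpi$ is a uniformizer at $\Delta$ and $a$ is a unit whose residue is not a square. The function $\zeta:=(x_0+\sqrt a\,x_1)/x_2$ is a coordinate on $X_{\bar L}\cong\P^1_{\bar L}$. Changing the sign of $\sqrt a$ replaces $\zeta$ by $\varpi/\zeta$. We have $v(\zeta)\in\Z$, because $N(\sqrt a)/N$ is unramified at $v$. Since $v(\varpi)=1$, we may assume that $v(\zeta)\leq0$.

Put $\zeta_i:=\zeta(z_i)\in\bar L\cup\{\infty\}$, and let $\rho_i\in[0,1]$ be the point of $[0,1]$ nearest to $v(\zeta_i)$. The decomposition group of $v$ in $\Gal(\bar L/L)$ contains an element $\iota$ with $\iota\sqrt a=-\sqrt a$. It permutes the $z_i$, and $v(\zeta(\iota z_i))=1-v(\zeta_i)$. Therefore $\sum_i\rho_i=k$.

If $\rho_i,\rho_j>0$, we can take
$$f_{ij}=\frac{\zeta-\zeta_i}{\zeta-\zeta_j}=1+u,\qquad u=\frac{\zeta_j-\zeta_i}{\zeta-\zeta_j}.$$
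Here $v(\zeta-\zeta_j)=v(\zeta)\leq0$, so $v(u)\geq\min(\rho_i,\rho_j)>0$. As $\dlog f_{ij}=\frac u{1+u}\dlog u$, we get $\epsilon_{ij}\geq\min(\rho_i,\rho_j)$. This inequality is also true if $\rho_i$ or $\rho_j$ is zero. Let $\nu(s)$ be the number of $i$ with $\rho_i>s$. Then $\int_0^1\nu(s)\,ds=k$, and convexity gives
$$\sum_{i\neq j}\epsilon_{ij}\ \geq\ \int_0^1\nu(s)(\nu(s)-1)\,ds\ \geq\ k(k-1).$$
Finally $6k(k-1)\geq b$ because $k\geq2$. So \eqref{sum} gives $A_v(\Xi)\geq5b+b$.
\end{proof}

\subsection{Fibres of Genus Zero}

We use two theorems of V. G. Sarkisov (\cite{Sa1}, \cite{Sa2}, see also \cite{Pr}).

\begin{fact}
A conic over the function field of a rational surface is the generic fibre of a standard conic bundle over some smooth projective model $S$. Its discriminant $\Delta_S$ is the ramification divisor of the Brauer class. If $|4K_S+\Delta_S|\neq\emptyset$, then the total space is not rational.
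\end{fact}

\begin{thm}\label{enriques}
Suppose $\delta\geq18$, and let $N/\C(X)$ be a Galois unirational parametrization with group $G$. Then the algebraic closure $L'$ of $L$ in $N$ is a Galois rational multisection, and $\Gal(L'/L)$ is a quotient of $G$.
\end{thm}

\begin{proof}
It only remains to show that $\alpha_{L'}=0$. Suppose not. By \ref{form} the curve $C$ is a conic. The kernel of $\Br(L')\to\Br(N)$ is generated by the class of $C$, and it contains $\alpha_{L'}$. So $C$ has class $\alpha_{L'}$. Take $S$ and $\Delta_S$ for this conic as in the Fact. Since $\Br(S)=0$, we have $\Delta_S\neq0$.

Every fibre of $X\to\P^2$ has a smooth point, so $\alpha$ is split by the henselization of $\P^2$ at any closed point. Hence $\alpha_{L'}$ is unramified at each divisor of $S$ whose centre on $\P^2$ is a point. It is also unramified at the divisors lying over curves other than $\Delta$. Thus it is ramified at a divisor over $\Delta$. Since $L'/L$ is Galois, it is ramified at all of them.

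By \ref{log}, a non-zero section of $4K_{\P^2}+\Delta$ pulls back to a $4$-canonical form on $S$ which has at most simple poles along the divisors over $\Delta$, and no other poles. So $|4K_S+\Delta_S|\neq\emptyset$. This contradicts the rationality of $N$.
\end{proof}

\begin{rmk}
Conversely, if $L'/L$ is a Galois rational multisection, then the function field of $X_{L'}\cong\P^1_{L'}$ is a Galois unirational parametrization with the same group.
\end{rmk}

\section{The Nilpotent Case}

The following is \cite[Proposition 4.1]{DJR}.

\begin{fact}
Let $\Delta$ be a very general plane curve of degree at least $18$, and let $S\to\P^2$ be a double cover by a normal rational surface. Then the branch curve does not contain $\Delta$, and it meets $\Delta$ transversally at one of its smooth points.
\end{fact}

\begin{thm}\label{two}
Let $\Delta$ be very general with $\delta\geq18$. Let $G$ be a finite group with a normal subgroup of odd order whose index is a power of $2$, for example a nilpotent group. Then $X$ has no Galois unirational parametrization with group $G$. In particular there is no dominant rational map $\P^3\dashrightarrow X$ of degree two.
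\end{thm}

\begin{proof}
Otherwise \ref{enriques} gives a Galois rational multisection $L'$ whose group $H$ is a quotient of $G$. An extension of odd degree kills no non-zero $2$-torsion Brauer class. After passing to a subfield we may therefore assume that $H$ is a $2$-group.

The extension $L'/L$ is unramified along $\Delta$. If it were ramified, every divisor over $\Delta$ would have ramification index at least $2$. By \ref{log}, a non-zero section of $2K_{\P^2}+\Delta$ would then pull back to a regular bicanonical form on a rational surface.

Let $D$ be a divisor over $\Delta$, with decomposition group $H_D$. By the Fact, every quadratic subextension of $L'/L$ induces a connected and ramified double cover of $\Delta$. So $H_D$ lies in no subgroup of index two, and hence $H_D=H$. Thus $\C(D)/\C(\Delta)$ is Galois with group $H$, and each of its quadratic subextensions is ramified over $\Delta$. On the other hand $\alpha_{L'}=0$, so the residue $\eta$ becomes trivial in $\C(D)$. This gives an unramified quadratic subextension, a contradiction.
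\end{proof}

\section{The General Case}

In this section \textit{very general} means that $\Delta$ has an equation whose coefficients are algebraically independent over $\Q$.

\subsection{The Degeneration}

Let $K$ be the completion of an algebraic closure of $\C((\tau))$. Its valuation $v$, with $v(\tau)=1$, has value group $\Q$ and residue field $\C$. As an abstract field $K$ is isomorphic to $\C$. We will move the whole problem to $K$ by a suitable isomorphism, and from now on $L=K(\P^2)=K(x,y)$.

Let $E=\{P=0\}\subseteq\P^2_\C$ be a smooth cubic, with $P$ monic in $x$. Put $\kappa:=\C(E)$ and $t:=P(x,y,1)$. For a real number $r>0$, consider the Gauss valuation of $K(y,t)$ which extends $v$ and gives $y$ and $t$ the values $0$ and $r$. Since $P(x,y,1)$ is irreducible over $\C(y)$, it has a unique extension $w_r$ to the cubic extension $L$. For $r\in\Q$ the residue field of $w_r$ is $\kappa(t_r)$, where $t_r$ is the residue of $t/\tau^r$.

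\begin{lem}\label{degenerate}
Let $n\geq2$ and let $\Delta$ be very general with $\delta\geq3n$. We can choose $E$, an isomorphism $\C\cong K$, and elements $\theta_j,a_j\in\kappa^*$ for $1\leq j\leq n$, such that the following hold.
\begin{enumerate}[{\rm(i)}]
\item The class $\alpha$ extends to the valuation ring of $w_j$. Its specialization $\alpha_j\in\Br(\kappa(t_j))$ has residue $a_j$ at the point $t_j=\theta_j$.
\item For every $e\geq1$ and every non-empty proper subset $J\subset\{1,\dots,n\}$, the product $\prod_{j\in J}a_j$ is not a square in $\kappa(\theta_1^{1/e},\dots,\theta_n^{1/e})$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{The curve.} Take forms $Q_0,\dots,Q_n$ over $\C$ with $\deg Q_i=\delta-3n+3i$, whose coefficients are algebraically independent over the field of coefficients of $P$. Put
$$\Phi:=\sum_{i=0}^n\tau^{i(i+1)/2}Q_iP^{n-i}.$$
Because of the term containing $Q_n$, the coefficients of $\Phi$ are algebraically independent over $\Q$. So there is an isomorphism $\C\cong K$ which carries $\Delta$ to $\{\Phi=0\}$.

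Blow up $\P^2_{\C[\tau]}$ in the ideals $(P,\tau^i)$ for $1\leq i\leq n$. Locally over $\P^2$ the result has, for $0\leq i<n$, a chart with $P=\tau^iu$ and $uu'=\tau$. It has one more chart, with $P=\tau^nu$. In chart $i$ the strict transform of $\{\Phi=0\}$ has an equation
$$\phi=Q_i+Q_{i-1}u+Q_{i+1}u'+\tau(\cdots),\qquad Q_{-1}=Q_{n+1}=0.$$
Its special fibre is therefore a nodal chain $E_0\cup E_1\cup\dots\cup E_n$. Here $E_0=\{Q_0=0\}$ may be empty, the other components are copies of $E$, and $E_i$ meets $E_{i+1}$ at the zeros of $Q_i$ on $E$. For $j\geq1$ the curve $E_j$ lies on the exceptional surface defining $w_j$, where it is given by
$$t_j=\theta_j:=-Q_j(x,y,1)/Q_{j-1}(x,y,1).$$

\textit{The double cover.} For $1\leq i<n$ choose two zeros $q_i,q_i'$ of $Q_i$ on $E$. Let $c_i\in H_1(\Delta,\F_2)$ be the sum of the vanishing cycles of the two corresponding nodes. A loop through the node $q_i$ and a third node of $E_i\cap E_{i+1}$ pairs non-trivially with $c_i$ and trivially with the other $c_l$. So the $c_i$ are linearly independent, and
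$$\mathcal A:=\{\eta'\in H^1(\Delta,\F_2)\ :\ \eta'(c_i)=1\text{ for all }i\}$$
is an affine subspace of codimension $n-1$, not containing $0$.

By \cite[Th\'eor\`eme 4]{Be}, the monodromy group of the universal plane curve on $H^1(\Delta,\F_2)$ is the symplectic group for $\delta$ even. For $\delta$ odd it is the orthogonal group of a quadratic refinement $q$ of the intersection form. By Witt's theorem the non-zero vectors form one orbit in the first case, and two orbits distinguished by $q$ in the second. The genus of $\Delta$ exceeds $n-1$, so the direction of $\mathcal A$ is not isotropic, and $q$ is not constant on $\mathcal A$. Thus $\mathcal A$ meets the orbit of $\eta$. The monodromy is realized by automorphisms of $\C$ fixing the coefficients of $\Delta$. We can therefore choose the isomorphism $\C\cong K$ so that $\eta\in\mathcal A$.

After adjoining a root $\tau'$ of $\tau$, the classes $\alpha$ and $\eta$ are defined over $\C((\tau'))$, and $\eta$ is unramified at the generic points of the $E_j$. It restricts on $E_j$ to the class of some $a_j\in\kappa^*$. This function has even order away from the nodes. It has odd order at a node exactly when $\eta$ is non-zero on the vanishing cycle.

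\textit{Proof of} (i). The local ring $R$ of the ambient model over $\C[[\tau']]$ at the generic point of $E_j$ is regular of dimension two, with parameters $\tau'$ and $\phi$. Choose $a\in R^*$ representing $\eta$ along $\phi=0$. The $2$-torsion class $\alpha-(a,\phi)$ is ramified at most along $\tau'=0$. After adjoining $\sqrt{\tau'}$ it is unramified, so by purity it comes from the Brauer group of the local ring. Hence $\alpha$ extends over $w_j$, and $\alpha_j$ has the same residue at $t_j=\theta_j$ as the reduction of $(a,\phi)$. This residue is $a_j$.

\textit{Proof of} (ii). Choose $i$ such that exactly one of $i$ and $i+1$ lies in $J$. The homomorphism $\lambda:=\ord_{q_i}-\ord_{q_i'}:\kappa^*\to\Z$ vanishes on every $\theta_j$. Moreover $\lambda(a_j)$ is odd exactly for $j=i,i+1$. So $\lambda$ is odd on $a_J:=\prod_{j\in J}a_j$. We may assume that $e$ is even. If $a_J$ were a square in the given field, Kummer theory would give $a_J^{e/2}\in\langle\theta_1,\dots,\theta_n\rangle\kappa^{*e}$. Then $e$ would divide $\frac e2\lambda(a_J)$, which is false.
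\end{proof}

\subsection{The Forest of a Ruled Multisection}

We keep the choices of \ref{degenerate}. Let $L'/L$ be a ruled Galois multisection with group $G$. Write $L'=F(z)$, with $F$ of transcendence degree one over $K$.

Extend $w_1$ to a valuation $p_1$ of $\bar F(z)$, and write $v$ also for its restriction to $\bar F$. The value group is $\Q$, and the residue field of $p_1$ has transcendence degree two over $\C$. So the residue field $\bar\kappa$ of $\bar F$ has transcendence degree one, and $p_1$ is a point of type 2 on the Berkovich projective line $\mathbf P$ over the completion of $\bar F$. We view the points of $\mathbf P$ as additive semivaluations. Their residue fields are $\bar\kappa$ or rational function fields over $\bar\kappa$.

\begin{fact}
(See \cite[Chapter 9]{BR}.) The preimage in $\mathbf P$ of a closed segment between points of type 2, under a non-constant rational function, is a finite disjoint union of finite trees. On each tree the sum of the local degrees over a point of the segment is constant. At a point of type 2, the local degree is the degree of the induced map of residue curves, and this map describes the action on tangent directions.
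\end{fact}

The residues of $x,y$ at $p_1$ give a point of $E$ over a rational function field over $\bar\kappa$. Since $E$ has genus one, this point lies in $E(\bar\kappa)$. It embeds $\kappa$ in $\bar\kappa$, which is then an algebraic closure of $\kappa$. Lift its coordinates to $x_0,y_0\in\bar F$ and put
$$\Omega:=\{p\in\mathbf P\ :\ p(x-x_0)>0,\ p(y-y_0)>0\}.$$
For $r>0$, let $\Gamma_r$ be the set of $p\in\Omega$ which $t$ maps to the Gauss point giving $t$ the value $r$. For a set $I$ of positive real numbers put $\Gamma_I:=\bigcup_{r\in I}\Gamma_r$. Note that $p_1\in\Gamma_1$.

\begin{lem}\label{forest}
\begin{enumerate}[{\rm(i)}]
\item If $I$ is a closed interval with positive rational endpoints, then $\Gamma_I$ is a union of connected components of the preimage under $t$ of the corresponding segment.
\item Every $p\in\Gamma_r$ restricts to $w_r$ on $L$.
\item Let $r\in\Q$ and $p\in\Gamma_r$. The map of residue curves $t_r:\P^1_{\bar\kappa}\to\P^1_{\bar\kappa}$ at $p$ is a Galois cover, and its isomorphism class depends only on $r$.
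\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $\Omega$ is open. Let $p$ be in its closure, with $p(t)>0$. Then $p(x),p(y)\geq0$, and the residues of $x,y$ give a point of $E$. As above, this point lies in $E(\bar\kappa)$. The set of points of $\mathbf P$ with these same residues is open, so it meets $\Omega$. Therefore it equals $\Omega$, and $p\in\Omega$.

(ii) The residue of $y_0$ is transcendental over $\C$. So for non-zero $f\in K[y]$, the number $v(f(y_0))$ is the Gauss valuation of $f$, and $p(f(y)-f(y_0))>v(f(y_0))$. It follows that $p(\sum f_i(y)t^i)=\min_i(v(f_i(y_0))+ir)$. Thus $p$ agrees with $w_r$ on $K(y,t)$, and hence on $L$.

(iii) Let $\kappa(p)$ be the residue field of $p|_{L'}$. By (ii) it is a Galois extension of $\kappa(t_r)$, and up to isomorphism it does not depend on $p$. The valued field $F$ has divisible value group and residue characteristic zero, so $\bar F/F$ is unramified. The residue field of $p$ on $\bar F(z)$ is therefore the compositum $\kappa(p)\bar\kappa$. The claim follows.
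\end{proof}

Call a rational number $r>0$ \textit{special} if the cover in (iii) has a branch point other than $0$ and $\infty$. If $r$ is not special, the cover is a power map, and the points of $\Gamma_r$ have one branch in each direction. If $r$ is special, they have at least three branches. Points over irrational $r$ have exactly two. By the Fact, a compact interval contains only finitely many special numbers.

\begin{lem}\label{three}
At most three numbers in $[1,n]$ are special.
\end{lem}

\begin{proof}
Choose non-special rational numbers $0<r_0<1$ and $r_1>n$. The graph $\Gamma:=\Gamma_{[r_0,r_1]}$ is a non-empty finite forest, so its Euler characteristic is positive. Let $d$ be its degree over the segment. Let $d_r$ be the degree of the cover in \ref{forest}(iii), and let $e_r^0,e_r^\infty$ be its ramification indices over $0$ and $\infty$.

For rational $r$ the set $\Gamma_r$ has $d/d_r$ points. They have valence one if $r=r_0,r_1$, and valence $d_r/e_r^0+d_r/e_r^\infty$ otherwise. Summing $2-(\text{valence})$ over the vertices gives
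$$0<\frac{2\chi(\Gamma)}d=\frac1{d_{r_0}}+\frac1{d_{r_1}}+\sum_{r\text{ special}}\Big(\frac2{d_r}-\frac1{e_r^0}-\frac1{e_r^\infty}\Big).$$
By the Riemann--Hurwitz formula, each term of the sum equals $-\sum(1-1/e)$, where $e$ runs over the ramification indices of the remaining branch points. So each term is at most $-\frac12$, and there are fewer than four terms.
\end{proof}

\begin{lem}\label{constant}
Let $I\subseteq[1,n]$ be a closed interval containing no special number. There are a finite extension $\kappa_1/\kappa$, an element $c\in\kappa_1^*$ and an integer $e\geq1$ with the following property. For every integer $j\in I$, some extension of $w_j$ to $L'$ has residue field $\kappa_1(\sigma)$, where $t_j=c\,\sigma^e$.
\end{lem}

\begin{proof}
Choose a closed interval $I'$ with positive rational endpoints which contains $I$ in its interior and contains no special number. A connected component $\Sigma$ of $\Gamma_{I'}$ is a segment mapping bijectively to $I'$.

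An element of $\Gal(\bar F/F)$ which fixes a point of $\Sigma$ preserves $v$, the set $\Omega$ and each $\Gamma_r$. It therefore fixes $\Sigma$ pointwise. So all points of $\Sigma$ have the same stabilizer $H$. Let $F_1:=\bar F^H$, with residue field $\kappa_1$. For every $p\in\Sigma$, the field $F_1(z)$ is the decomposition field of $p$ in $\bar F(z)/F(z)$. Hence it has the same residue field at $p$ as $L'$.

The endpoints of $\Sigma$ correspond to two closed discs stable under $H$. Each contains a point of $F_1$, namely the mean of a finite $H$-orbit in it. If the discs are disjoint, take such points $z',z''$ and put $s:=(z-z')/(z-z'')$. If they are nested, take such a point $z'$ in the smaller one and put $s:=z-z'$. In both cases $F_1(z)=F_1(s)$, and $\Sigma$ lies on the path from $s=0$ to $s=\infty$.

At each interior point of $\Sigma$ of type 2, the reduction of $t$ has its only zero and its only pole in the two directions along $\Sigma$. So it is a monomial in the reduction of $s$. Its exponent $e$ is the slope of $p(t)$ as a function of $p(s)$, on both sides of the point, and is therefore constant. Inverting $s$ and rescaling it by an element of $K$ if necessary, we may assume that $e\geq1$ and $p(t/s^e)=0$ on $\Sigma$.

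At every interior point the residue of $t/s^e$ then lies in $\bar\kappa^*$. Having a given residue is an open condition, so this residue is a constant $c$. It is fixed by $H$, so $c\in\kappa_1^*$. At the point over $j$, the residue field of $F_1(s)$ is $\kappa_1(\sigma)$, where $\sigma$ is the residue of $s/\tau^{j/e}$. We have $t_j=c\,\sigma^e$. This residue field is finite over $\kappa(t_j)$, so $\kappa_1$ is finite over $\kappa$.
\end{proof}

\subsection{The Rank of the Galois Group}

\begin{prop}\label{rank}
Let $m\geq1$ and let $\Delta$ be very general with $\delta\geq12m$. Then the group $G$ of any ruled Galois multisection has a subquotient isomorphic to $(\Z/2\Z)^m$.
\end{prop}

\begin{proof}
Apply the above with $n=4m$. By \ref{three}, one of the four disjoint intervals $[im+1,im+m]$, $0\leq i\leq3$, contains no special number. Let $J$ be the set of its $m$ integers, and take $\kappa_1,c,e$ as in \ref{constant}.

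For $j\in J$, the extension $\kappa_1(\sigma)/\kappa(t_j)$ is a residue extension of $L'/L$. So it is Galois, and its group is a subquotient of $G$. The same then holds for its residue extension at $t_j=1$, which is
$$\kappa_2/\kappa,\qquad\kappa_2:=\kappa_1(c^{1/e}).$$

Since $\alpha_{L'}=0$, the specialization $\alpha_j$ becomes trivial in $\kappa_1(\sigma)$. This extension is unramified over $t_j=\theta_j$, with residue field $\kappa_1((\theta_j/c)^{1/e})$. By \ref{degenerate}(i), $a_j$ is a square in that field. Put $\kappa':=\kappa(\theta_1^{1/e},\dots,\theta_n^{1/e})$. We have shown that all the $a_j$ with $j\in J$ are squares in $\kappa_2\kappa'$. By \ref{degenerate}(ii) they are independent modulo squares in $\kappa'$. So $\Gal(\kappa_2\kappa'/\kappa')$, which is a subgroup of $\Gal(\kappa_2/\kappa)$, surjects onto $(\Z/2\Z)^m$.
\end{proof}

The last ingredient is \cite[Proposition 1.7]{PS}.

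\begin{fact}
Every finite $2$-subgroup of the group of birational automorphisms of $\P^2_\C$ can be generated by four elements.
\end{fact}

\begin{thm}\label{main}
If $\Delta$ is very general and $\delta\geq60$, then $X$ has no Galois rational multisection and no Galois unirational parametrization. That is, $X$ is not birational to the quotient of a rational threefold by a finite group.
\end{thm}

\begin{proof}
By \ref{enriques} it is enough to treat multisections. The group of a Galois rational multisection acts faithfully on the function field of a rational surface. By \ref{rank} it has a subgroup which surjects onto $(\Z/2\Z)^5$. A Sylow $2$-subgroup of that subgroup still surjects, so it needs at least five generators. This contradicts the Fact.
\end{proof}

\section{Further Remarks}

Ruled Galois multisections always exist, so Proposition \ref{rank} cannot be improved to a non-existence statement. Project $\P^2$ from a general point and write $L=\C(y)(x)$. Let $F/\C(y)$ be a finite Galois extension containing the function field of the double cover of $\Delta$ defined by $\eta$. All residues of $\alpha$ on $\P^1_F$ vanish, so $\alpha_{F(x)}$ comes from $\Br(F)$, which is zero by Tsen's theorem. Thus $F(x)$ is a ruled Galois multisection. In Section 3, the difference between ruled and rational surfaces enters only through the bound on $2$-subgroups of the Cremona group.

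For a non-Galois parametrization, the form $\Theta$ of Proposition \ref{form} can have poles at the unramified points above the branch locus. For a non-Galois multisection, the count in Lemma \ref{three} fails, and there is no group acting on the surface. These are the two places where a proof of Iskovskikh's conjecture would need a new argument.

\end{document}
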